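# Kasparov bimodules for arbitrary C\*-algebras: products, exact sequences and comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a KK-theory for all C\*-algebras whose cycles consist of one Hilbert bimodule and a coherent family of Fredholm operators. It has the properties listed in the two main theorems of Choi's recent paper, with no para-unitality or free complementability hypothesis. It is also Morita invariant, has six-term exact sequences in both variables, and maps to ∞-categorical KK-theory. We show that Choi's cycles must be changed to obtain this: his theory is not split exact and admits no such comparison functor.

## 1. Results

### Previous work

Skandalis [Sk2] extended KK-theory to non-separable algebras as $\lim_{A_0}KK(A_0,B)$, the limit being over separable $A_0\subset A$. This theory has a product, but inverse limits need not preserve exactness. Bunke, Engel and Land [BEL], building on [LN], constructed a semiexact functor $\mathrm{kk}$ to a stable ∞-category $\mathrm{KK}=\mathrm{Ind}(\mathrm{KK}_{\rm sep})$; see [BD] for a variant. For non-separable $A$, their morphisms are not described by Kasparov bimodules. Wulff [Wu] gave an analytic model of non-separable E-theory.

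The best result I know of that uses Kasparov bimodules is due to Choi [Ch]. His cycles consist of a net of Fredholm operators on a bimodule which is *freely complementable*, that is, a direct summand of a free module over the unitization. He proves the following.

- The cycles define an additive category $\mathrm{KK}^{\rm fc}$ and a homotopy invariant, stable functor that extends classical KK-theory [Ch, Theorem 1.4].
- Split exactness, tensor products and complete additivity hold for *para-unital* algebras [Ch, Theorem 1.6].

He does not obtain six-term sequences. In [Ch, §1.3] he writes that full split exactness seems impossible with a single underlying module. He also names a comparison functor to ∞-categorical KK-theory as the most important open problem.

### New results

An *$(A,B)$-bimodule* is an arbitrary Hilbert $B$-module $E$ with a possibly degenerate \*-homomorphism $A\to L(E)$. If $E$ is graded, an odd operator $F\in L(E)$ is *Kasparov for* $A_0\subset A$ if its *defects*
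$$[F,a],\qquad (F-F^*)a,\qquad (F^2-1)a\qquad(a\in A_0)$$
are compact. Let $\mathrm{Sep}A$ be the poset of separable C\*-subalgebras of $A$, and let $|\mathrm{Sep}A|$ be the geometric realization of its nerve.

**Definition.** A *coherent cycle* over $(A,B)$ is a graded $(A,B)$-bimodule $E$ with operators $F_t$, $t\in|\mathrm{Sep}A|$, satisfying the following condition. For every chain $A_0\subset\dots\subset A_n$, with closed simplex $\Delta$, the family $(F_t)_{t\in\Delta}$ is an adjointable operator on $C(\Delta,E)$ that is Kasparov for $A_0$.

A *homotopy* is a coherent cycle over $(A,C([0,1],B))$. We write $KK^{\rm coh}(A,B)$ for the homotopy classes. A \*-homomorphism $A\to B$ gives the constant cycle $(B,0)$.

**Theorem A.** *The following hold for all C\*-algebras.*

1. *The $KK^{\rm coh}(A,B)$ are abelian groups under direct sum. They are the morphism groups of an additive category $\mathrm{KK}^{\rm coh}$. On each separable subalgebra, composition is given by the classical Kasparov product.*
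2. *The functor $\mathrm{C^*Alg}\to\mathrm{KK}^{\rm coh}$ is homotopy invariant and inverts every inclusion of a full corner.*
3. *It is symmetric monoidal for both $\otimes_{\min}$ and $\otimes_{\max}$, and it satisfies Bott periodicity.*
4. *Every extension with a completely positive contractive (cpc) section induces six-term exact sequences in both variables. In particular, the functor is split exact.*
5. *$KK^{\rm coh}(\bigoplus_iA_i,B)\cong\prod_iKK^{\rm coh}(A_i,B)$ for every family $(A_i)$.*
6. *There is a functor $\mathrm{KK}^{\rm coh}\to\mathrm{ho}\,\mathrm{KK}$ compatible with \*-homomorphisms. It is bijective on $KK^{\rm coh}(A,B)$ if $A$ or $B$ is nuclear. It is also bijective if cofinally many separable subalgebras of $A$ are ranges of conditional expectations. The last case includes separable algebras and the full and reduced C\*-algebras of all discrete groups.*

Theorem A concerns a different functor from Choi's. The next theorem shows that this is unavoidable, and answers both of his questions for $\mathrm{KK}^{\rm fc}$.

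**Theorem B.**

1. *There is a C\*-algebra $B$ with a separable unital full corner $P$ such that neither $P\to B$ nor $B\to\widetilde B$ has a left inverse in $\mathrm{KK}^{\rm fc}$. Thus $\mathrm{KK}^{\rm fc}$ is neither Morita invariant nor split exact.*
2. *No functor from $\mathrm{KK}^{\rm fc}$ to the homotopy category of [BEL] or [BD] is compatible with \*-homomorphisms, even on unital commutative algebras.*

Some hypothesis is also necessary for the bijectivity in Theorem A(6), whichever single-bimodule cycles one uses.

**Theorem C.** *There is a unital inclusion $P\subset A$, with $P$ separable, which is a $\mathrm{kk}$-equivalence, but such that no $(A,P)$-bimodule carries an operator that is Kasparov for $P$ and represents $1\in KK(P,P)$.*

To prove Theorem A, we build a stable ∞-category from those Kasparov modules over $A_0$ that embed in bimodules over $A$. We then show that coherent cycles compute its mapping spaces. The higher coherences of a product come from this identification; I do not give a closed formula for them.

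## 2. Three operations on cycles

An *$A_0$-map* between bimodules is an adjointable operator $T$ such that $Ta-aT$ is compact for all $a\in A_0$. A unitary $A_0$-map $v:E^+\to E^-$ defines a *unitary cycle*, with operator $\begin{pmatrix}0&v^*\\v&0\end{pmatrix}$. The cycle is *balanced* if $E^+=E^-$ as bimodules.

For a Hilbert submodule $E'\subset E$, possibly over a smaller coefficient algebra, we use the canonical inclusion $K(E')\subset K(E)$. We write $E^\infty$ for a countable sum of copies of $E$.

**(H) Shrinking.** Let $E'\subset E$ be a closed graded submodule that is invariant under $A_0$, $F$ and $F^*$. Suppose all defects lie in $K(E')$. Then $\{\xi\in C([0,1],E):\xi(1)\in E'\}$ is a homotopy from $(E,F)$ to $(E',F)$. In particular, degenerate cycles are null-homotopic.

**(N) Normalization.** Every cycle, classical or coherent, is homotopic to a balanced one, by three steps.

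1. Take the real part of $F$ and truncate it to a contraction.
2. Add the oppositely graded module with zero left action, and use the operator
$$\begin{pmatrix}F&(1-F^2)^{1/2}\\(1-F^2)^{1/2}&-F\end{pmatrix}.$$
This gives a unitary cycle $v:E^+\to E^-$.
3. Add the identity of $E'=(E^+\oplus E^-)^\infty$, and identify $E^\pm\oplus E'$ with $E'$ by shifts.

These steps commute with evaluation of homotopies. Applied to a balanced cycle $w$, they give, up to conjugacy, $z(w\oplus z')$, where $z$ and $z'$ commute exactly with the left action. A product $zy\oplus1$ can be rotated to $z\oplus y$. Hence homotopic balanced cycles are homotopic through balanced cycles.

**(T) Transport.** For a balanced cycle $w$ on $E$ and an isometric $A_0$-map $V:E\to M$, put
$$V_*w=1+V(w-1)V^*.$$
This is a balanced cycle on $M$. The isometries $(\cos t\,V,\sin t):E\to M\oplus E$ give an operator homotopy from $V_*w\oplus1$ to $1\oplus w$. So $V_*w$ is homotopic to $w$.

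## 3. A Kasparov category of pairs

A *pair* $\mathbf a=(A_0\subset A)$ is a C\*-algebra with a C\*-subalgebra. A morphism $\mathbf a\to\mathbf b$ is a \*-homomorphism $A\to B$ carrying $A_0$ into $B_0$. We identify $A$ with the pair $(A\subset A)$.

Pullbacks, kernels, suspensions $S$, cones and mapping cones $C_f$ are formed componentwise. For either tensor product, put
$$\mathbf a\otimes\mathbf d=(\overline{A_0\odot D_0}\subset A\otimes D).$$
Let $\mathcal P$ be the category of pairs with $A_0$ separable.

For $\mathbf a,\mathbf b\in\mathcal P$, an *$(\mathbf a,\mathbf b)$-module* is a separable $(A_0,B_0)$-bimodule $E$ that has an *envelope*. This means an $(A,B)$-bimodule $\hat E\supset E$ extending both actions and the inner product. The envelope is not part of the data, and $E$ need not be complemented in it.

Let $R(\mathbf a,\mathbf b)$ be the set of Kasparov cycles on such modules, modulo homotopies on $(\mathbf a,C[0,1]\otimes\mathbf b)$-modules. Restricting the class of modules in this way is an idea from Skandalis's $KK_{\rm nuc}$ [Sk2].

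**Lemma 1.** *The Kasparov product makes $R$ an additive category, with a homotopy invariant functor $\mathcal P\to R$. Each $-\otimes\mathbf d$ induces an endofunctor of $R$, and $S^2\cong\mathrm{id}$ on $R$.*

*Proof.* The existence of an envelope is preserved by submodules, countable sums, interior tensor products, pullback, pushforward, forming $C([0,1],E)$, and replacing the left action by zero. Thus (H) and (N) are available, and so is (T) when $E$ and $M$ have envelopes. The usual operator homotopy on $E\oplus E^{\rm op}$ gives additive inverses.

The classical product exists on $E_1\otimes_{B_0}E_2$, is unique up to operator homotopy, and is associative up to operator homotopy on the triple tensor product ([Sk1], [Bl, §§18.4, 18.6]). All these modules have envelopes. Taking products of homotopies shows that the product is well defined on $R$.

The right unit law is immediate. For the left unit law, take a unitary cycle $x$ on $E$. Multiply the cycle $(\{f\in C([0,1],\widetilde A_0):f(1)\in A_0\},0)$ by the constant homotopy of $x$. This joins $x$ to the product of $1$ and $x$, on a submodule of $C([0,1],E)$. Products with morphisms are therefore pullback and pushforward. Direct sums of pairs are finite products in $R$.

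Define $E\otimes\mathbf d$ as the closure of $E\odot D_0$ in $\hat E\otimes D$, with operator $F\otimes1$. Its inner product, and hence the module itself, does not depend on $\hat E$. The connection and positivity conditions pass to $F\otimes1$, so this construction preserves products.

Finally, on separable algebras $R$ is classical KK-theory. Tensoring the Bott equivalence with $\mathbf a$ gives the last assertion. ∎

**Lemma 2.** *Equivalent cycles are joined by a single homotopy. For $f:\mathbf b\to\mathbf c$, the Puppe sequence*
$$\dots\to R(\mathbf a,S\mathbf c)\to R(\mathbf a,C_f)\to R(\mathbf a,\mathbf b)\to R(\mathbf a,\mathbf c)$$
*is exact. Moreover, $f$ is invertible in $R$ if and only if $C_f\cong0$.*

*Proof.* Let $H$ be a homotopy starting at $f_*E$. The classical argument [CS] glues $E$ to $H$, and we must supply an envelope for the result.

The module $f_*E$ has the two envelopes $X=\hat E\otimes_BC$ and $X'=\hat H_0$. Its constant homotopy embeds in
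$$\{\eta\in C([0,\pi/2],X\oplus X'):\eta(0)\in X,\ \eta(\pi/2)\in X'\}$$
by $\xi\mapsto(\cos t\,\xi(t),\sin t\,\xi(t))$. Insert this constant homotopy between $E$ and $H$, and glue the three envelopes.

Taking $f$ to be an evaluation proves that homotopies can be concatenated. If $H$ ends at zero, the glued cycle is a cycle over $C_f$; multiplying the glued envelope by this ideal gives an envelope for it. This proves exactness at $R(\mathbf a,\mathbf b)$. Iterating mapping cones gives the rest of the sequence. The last assertion follows from the Yoneda lemma and $S^2\cong\mathrm{id}$. ∎

Call a morphism of pairs $q:\mathbf b\to\mathbf c$ a *fibration* if it has a cpc section $s:C\to B$ with $s(C_0)\subset B_0$.

**Lemma 3.** *For a fibration $q$ in $\mathcal P$ with kernel $\mathbf j$, the inclusion $i:\mathbf j\to C_q$ is invertible in $R$.*

*Proof.* We adapt [CS]. We first construct a left inverse.

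For $(b,f)\in C_q$, so that $f(0)=q(b)$ and $f(1)=0$, define
$$\psi(b,f)(t)=\begin{cases}(1-t)b+t\,s(q(b)),&0\le t\le1,\\ s(f(t-1)),&1\le t\le2.\end{cases}$$
This is a cpc map into the multipliers of $I=C_0((0,2),J)$, and it is multiplicative modulo $I$. The same holds for the separable subalgebras, with $I_0=C_0((0,2),J_0)$.

Let $N$ be the Stinespring module of the unitized separable map. The Stinespring module of the large map is an envelope of $N$. The module $N$ contains $I_0$ as a direct summand. The projection $\Pi$ onto it commutes with the left action modulo compacts, because
$$\Pi x^*(1-\Pi)x\Pi=\psi(x^*x)-\psi(x)^*\psi(x)\in I_0.$$
Thus $r\mapsto \exp(2\pi \mathrm ir\Pi)$ is a balanced cycle on $C_0((0,1),N)$. It defines $y\in R(C_q,S^2\mathbf j)$.

We have $\psi\circ i=h\otimes\mathrm{id}_J$, where $h(t)=\max(1-t,0)$. This map has a second dilation, on $I_0^2$, given by $x\mapsto p_h\otimes x$. Here $p_h$ is the projection onto the vector $(\sqrt h,\sqrt{1-h})$. Both dilations shrink to the minimal one by (H).

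Hence $y\circ i=\beta\otimes\mathbf j$, where $\beta\in K_0(C_0((0,1)\times(0,2)))$ is given by the function $h(t)e^{2\pi \mathrm ir}+1-h(t)$. This function has winding number $\pm1$ on the boundary of the rectangle. So $\beta$ is a Bott generator, and $i$ has a left inverse.

Now $C_i$ is the kernel of the map $\mathrm{Cone}(C_q)\to\mathrm{Cone}(\mathbf c)$ sending $g$ to the second component of $g(0)$. This map is a fibration, with section $f\mapsto\big(r\mapsto(1-r)(s(f(0)),f)\big)$. Its source and target are contractible, so its mapping cone is zero in $R$. By the first part of the proof, $C_i$ is a retract of that mapping cone. Hence $C_i\cong0$, and $i$ is invertible by Lemma 2. ∎

## 4. The stable ∞-category

Let $W$ be the class of morphisms of $\mathcal P$ that are invertible in $R$. Let $\gamma:\mathcal P\to\mathcal K=\mathcal P[W^{-1}]$ be the ∞-categorical localization, formed in a larger universe. The next argument follows [Uu, LN].

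**Proposition 4.** *$\mathcal K$ is stable, and $\gamma$ preserves pullbacks along fibrations.*

*Proof.* Fibrations are closed under composition and pullback, and every map to $0$ is a fibration. The pairs $C[0,1]\otimes\mathbf a$ are path objects. By Lemmas 2 and 3, a fibration lies in $W$ exactly when its kernel is zero in $R$. Such fibrations are therefore stable under pullback.

So $\mathcal P$ is a pointed category of fibrant objects [Br]. Its localization has finite limits, and $\gamma$ preserves pullbacks along fibrations [Ci, Proposition 7.5.6]. The cone extension gives $\Omega\gamma\simeq\gamma S$.

Let $q$ be the quotient map of the reduced Toeplitz extension. Then $\mathbb C\to C_q\leftarrow C_0(\mathbb R^2)$ are KK-equivalences. Tensoring with them gives a natural zigzag in $W$ between $\mathrm{id}$ and $S^2$. Hence $\Omega$ is an equivalence, and $\mathcal K$ is stable [Lu, 1.4.2.27]. ∎

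For an arbitrary pair, define
$$k(A_0\subset A)=\operatorname*{colim}_{A'\in\mathrm{Sep}A_0}\gamma(A'\subset A)\ \in\ \mathrm{Ind}(\mathcal K).$$
On $\mathcal P$ this agrees with $\gamma$.

**Lemma 5.**

(a) *The functor $k$ is homotopy invariant and sends fibrations to fibre sequences.*

(b) *Let $L_0\subset L\subset\hat L\subset M(L)$ be C\*-algebras. Let $p\in M(L)$ be a projection with $pL_0\subset L_0$ and $\overline{\mathrm{span}}\,L_0pL_0=L_0$. Then $k(pL_0p\subset pLp)\to k(L_0\subset\hat L)$ is an equivalence.*

*Proof.* (a) The subalgebras $C([0,1],A')$ are cofinal in $\mathrm{Sep}\,C([0,1],A_0)$, which gives homotopy invariance. For a fibration $q$ with section $s$, the separable subalgebras invariant under $sq$ are cofinal. Their kernels and their images are cofinal as well. Filtered colimits preserve fibre sequences.

(b) The separable subalgebras of $L_0$ satisfying the same two conditions are cofinal, and so are their corners. We may therefore assume that $L_0$ is separable. By (H), the inclusion has class $(pL_0,0)$. Its inverse is $(L_0p,0)$, which has the envelope $Lp$. ∎

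### Cores

Let $\mathbf a\in\mathcal P$, let $E$ be a graded $(A,C)$-bimodule, and let $F$ be Kasparov for $A_0$. A *core* over $C_0\in\mathrm{Sep}\,C$ is a separable graded $(A_0,C_0)$-subbimodule $E_0$, invariant under $F$ and $F^*$, with all defects in $K(E_0)$.

A countable closing-off argument shows that cores exist and that any two lie in a third. By (H), they define a homotopy invariant class
$$[F]\in R_\infty(\mathbf a,C):=\operatorname*{colim}_{C_0\in\mathrm{Sep}\,C}R(\mathbf a,(C_0\subset C)).$$

### The morphism defined by a unitary cycle

Let $\mathbf a$ and $\mathbf c$ be arbitrary pairs. Let $M$ be an $(A,C)$-bimodule with left action $\pi$, and let $M_0\subset M$ be a closed $(A_0,C_0)$-subbimodule. Define pairs
$$\mathbf d=\big(\{(\kappa+\pi(a),a):\kappa\in K(M_0),\,a\in A_0\}\subset L(M)\oplus A\big),$$
$$\mathbf j=(K(M_0)\subset L(M)),\qquad \mathbf l=\big(K(M_0\oplus C_0)\subset K(M\oplus C)+L(M)\big).$$

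The projection $\mathbf d\to\mathbf a$ has kernel $\mathbf j$ and section $\sigma(a)=(\pi(a),a)$. There are corner inclusions $\mathbf j\to\mathbf l\leftarrow\mathbf c$. Lemma 5 gives a morphism
$$\rho:\ k\mathbf d\to\mathrm{cofib}(k\sigma)\simeq k\mathbf j\to k\mathbf l\simeq k\mathbf c.$$

This diagram of pairs is functorial under each of the following:

- enlarging $A_0$, $C_0$ and $M_0$;
- pullback in $\mathbf a$ and pushforward in $\mathbf c$;
- adding a summand $(M'',\pi'')$ to $M$, via $(x,a)\mapsto(x\oplus\pi''(a),a)$.

Therefore $\rho$ is a natural transformation in all these data.

Suppose $v:M'\to M$ is a unitary with $v\pi'(a)v^*-\pi(a)\in K(M_0)$ for $a\in A_0$, where $\pi'$ is the action of $A$ on $M'$. Then
$$\sigma_v(a)=(v\pi'(a)v^*,a)$$
is a morphism $\mathbf a\to\mathbf d$.

**Lemma 6.** *Let $\mathbf a,\mathbf c\in\mathcal P$, and let $v_0:M_0'\to M_0$ be a core of $v$ over $C_0$. The functor $\mathrm{ho}\,\mathcal K\to R$ sends $\rho\sigma_v$ to $[v_0]$.*

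*Proof.* The functor is additive, because it preserves finite products. Let $r\in R(\mathbf d,\mathbf c)$ be the cycle $1:M_0\to M_0$, where $(x,a)$ acts by $x$ on the source and by $\pi(a)$ on the target. The same formulas on $M$ give envelopes.

Then $r\sigma=0$ and $r|_{\mathbf j}=(M_0,0)$. The image of $\rho$ has the same two restrictions, by the proof of Lemma 5(b). Since $\mathbf d\cong\mathbf j\oplus\mathbf a$ in $R$, the image of $\rho$ is $r$. Finally, $r\sigma_v$ is unitarily equivalent to $v_0$. ∎

### Absorption

The next lemma takes the place of free complementability. It turns a non-adjointable embedding into an adjointable one, at the cost of compact errors. The method is Arveson's [Ar].

**Lemma 7.** *Let $Y$ be compact and metrizable, and let $E$ be an $(\mathbf a,C(Y)\otimes\mathbf b)$-module. There exist an $(\mathbf a,\mathbf b)$-module $M_0$, an envelope $M$ of $M_0$ that is countably generated as a bimodule, and an isometric $A_0$-map $V:E\to C(Y,M_0)$ that extends to an isometric $A_0$-map*
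$$V^B:E^B:=E\otimes_{C(Y,B_0)}C(Y,B)\to C(Y,M).$$
*For every balanced cycle $w$ on $E$, the cycle $V_*w$ is a core of $V^B_*(w\otimes1)$.*

*Proof.* Let $a_0=1,a_1,\dots$ be dense in $\widetilde A_0$. A quasicentral approximate unit gives positive $d_n\in K(E)$, $n\ge1$, with
$$\sum_nd_n^2=1\ \text{strictly},\qquad\sum_n\|[d_n,a_i]\|<\infty\ \text{ for all }i.\tag{1}$$

Approximate $d_n$ by a finite sum $\sum_j\theta_{\eta_j,\xi_j}$. Choose a fine finite partition of unity $(h_l)$ on $Y$ and points $y_l\in\operatorname{supp}h_l$. Let $M_n=\bigoplus_lE_{y_l}$ be the sum of the fibres at these points, and put
$$\eta_j'(y)=\big(h_l(y)^{1/2}\eta_j(y_l)\big)_l,\qquad T_n=\sum_j\theta_{\eta'_j,\xi_j}\in K(E,C(Y,M_n)).$$
The inner products $\langle\eta'_j,a_i\eta'_{j'}\rangle$ approximate $\langle\eta_j,a_i\eta_{j'}\rangle$. So we can arrange
$$\|T_n^*a_iT_n-d_na_id_n\|<2^{-n-1}\qquad(i\le n).$$

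Put $M_0=\bigoplus_{n\ge1}M_n$ and $M=\bigoplus_{n\ge1}\hat M_n$, where $\hat M_n$ is an envelope generated by $M_n$. The sum $\sum T_n^*T_n$ converges strictly, so the column $T=(T_n)$ is adjointable. We have $\|T^*T-1\|<1$, and
$$T^*a_iT-a_i=\sum_n(T_n^*a_iT_n-d_na_id_n)+\sum_nd_n[a_i,d_n]$$
is compact.

Set $V=T(T^*T)^{-1/2}$. Then $V^*aV-a$ is compact for all $a\in A_0$. Expanding $(aV-Va)^*(aV-Va)$ shows that $V$ is an $A_0$-map.

Each $T_n$ is compact, so it extends to a compact operator $E^B\to C(Y,\hat M_n)$. The sum $\sum T_n^*T_n$ still converges strictly on $E^B$. This defines $V^B$. Its adjoint extends $V^*$, and its commutators with $A_0$ lie in $K(E,C(Y,M_0))$. The last assertion follows. ∎

**Proposition 8.** *The functor $\mathrm{ho}\,\mathcal K\to R$ is an equivalence. Consequently $\pi_0\mathrm{Map}(k\mathbf a,kC)=R_\infty(\mathbf a,C)$ for $\mathbf a\in\mathcal P$.*

*Proof.* Represent a class in $R$ by a balanced cycle $w$, and apply Lemma 7 with $Y$ a point. By Lemma 6 and (T), the class $[V_*w]=[w]$ is in the image. So the functor is full.

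Every morphism of $\mathrm{ho}\,\mathcal K$ has the form $\gamma(f)\gamma(g)^{-1}$ with $g\in W$ [Br]. So the functor reflects isomorphisms.

For faithfulness, suppose $f:\mathbf a\to\mathbf b$ is zero in $R$. By Lemma 2, the projection $p:C_f\to\mathbf a$ has a section in $R$. Lift this section to $y$ in $\mathrm{ho}\,\mathcal K$. Then $\gamma(p)y$ is invertible. Since $fp$ factors through a cone, $\gamma(f)\gamma(p)=0$. Hence $\gamma(f)=0$. ∎

## 5. Coherent cycles compute the morphisms

Call an $(A,B)$-bimodule $U$ *universal* if $U=U'\otimes\ell^2$, where $U'$ contains every countably generated $(A,B)$-bimodule as a direct summand. There is only a set of such bimodules up to isomorphism. So every bimodule is a summand of a universal one.

The following is a form of Paschke duality; compare [Th].

**Proposition 9.** *Let $\mathbf a\in\mathcal P$, let $U$ be universal, and let $Y$ be compact and metrizable. Then $u\mapsto[u]$ is a bijection from unitary $A_0$-maps on $C(Y,U)$, modulo homotopies on $C(Y\times[0,1],U)$, to $R_\infty(\mathbf a,C(Y,B))$.*

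*Proof.* Put $M=C(Y,U)$. Any two isometric $A_0$-maps $V,V'$ from the same module into $M$ are homotopic. Indeed, choose isometries $s,s'$ of $\ell^2$ with orthogonal ranges, each joined to $1$ by a \*-strongly continuous path of isometries. Move $V$ to $sV$, rotate to $s'V'$, and move back to $V'$.

For a balanced cycle $w$ on $E$, Lemma 7 gives an isometric $A_0$-map $V^B:E^B\to M$. Put $\tau(w)=V^B_*(w\otimes1)$. By the previous paragraph, its homotopy class does not depend on the isometry. It is unchanged when $B_0$ is enlarged. By (N) and Lemma 7 applied to $Y\times[0,1]$, it depends only on the class of $w$. Lemma 7 and (T) give $[\tau(w)]=[w]$.

It remains to show that $\tau[u]$ is homotopic to $u$. Let $E$ be a core of $u$, so that $E^B\subset M$, and choose $d_n\in K(E)$ as in (1). Let $c_n:[0,\infty]\to[0,1]$ be continuous, equal to $0$ up to $n-1$ and to $1$ from $n$ on. Put $e_r=\sum_nc_n(r)^2d_n^2$ for $r<\infty$. Let $s_r$ be the shift semigroup on $\ell^2\cong L^2(0,\infty)$.

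Define isometries
$$V_r=\big(s_r(1-e_r)^{1/2},\,c_1(r)d_1,\,c_2(r)d_2,\dots\big):M\to M^\infty,$$
$$V_\infty=(0,d_1,d_2,\dots):E^B\to M^\infty.$$
As $r\to\infty$, we have $V_r\to V_\infty$ strongly on $E^B$. We also have $V_r^*\to V_\infty^*$ strongly, because $s_r^*\to0$ strongly.

By (1), $[e_r,a]\to0$ for $a\in A_0$, and hence $[(1-e_r)^{1/2},a]\to0$. Using (1) again, $V_ra-aV_r$ is a norm continuous path in $K(E^B,M^\infty)$ on all of $[0,\infty]$.

Thus $(V_r)$ is an isometric $A_0$-map from $\{\xi\in C([0,\infty],M):\xi(\infty)\in E^B\}$ to $C([0,\infty],M^\infty)$. On its domain, $u$ is a cycle by (H). Transport this cycle and identify $U^\infty$ with $U$. The result is a homotopy from $(V_0)_*u$ to $\tau[u]$. By the first paragraph, $(V_0)_*u$ is homotopic to $u$. ∎

**Theorem 10.** *There is an additive bijection*
$$\Theta:KK^{\rm coh}(A,B)\to\pi_0\mathrm{Map}(kA,kB),$$
*natural in both variables, which sends the cycle of a \*-homomorphism $f$ to $k(f)$.*

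*Proof.* **Construction.** For an $(A,C)$-bimodule $M$, let $\mathbf d(M)$ be the pair $\mathbf d$ of §4 formed from the pairs $A$ and $C$, with $M_0=M$. Now let $M$ be an $(A,B)$-bimodule and let $\mathbf a=(A_0\subset A)\in\mathcal P$. Composition with $\rho$ gives maps
$$\mathrm{Hom}\big(\mathbf a,\mathbf d(C(\Delta^n,M))\big)\to\mathrm{Map}\big(k\mathbf a,kC(\Delta^n,B)\big),$$
natural in $[n]$ and in $A_0$. The sources form a simplicial set $H(A_0,M)$. By homotopy invariance, the targets form an essentially constant simplicial space. Geometric realization gives a natural map
$$H(A_0,M)\to\mathrm{Map}(k\mathbf a,kB).\tag{2}$$

A unitary coherent cycle $v:E^+\to E^-$ gives, through $\sigma_v$, simplicial maps
$$\mathrm{Nerve}\{A'\in\mathrm{Sep}A:A'\supset A_0\}\to H(A_0,E^-),$$
natural in $A_0$. Their sources are contractible. We therefore obtain a point $\Theta(v)$ of
$$\lim_{A_0}\mathrm{Map}(k(A_0\subset A),kB)=\mathrm{Map}(kA,kB).$$

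Naturality of $\rho$ shows that $\Theta$ commutes with pullback and pushforward. It also shows that $\Theta$ is unchanged when an exact unitary intertwiner is added. Since $k(\mathrm{ev}_0)\simeq k(\mathrm{ev}_1)$, it is invariant under unitary homotopies. By (N), it descends to $KK^{\rm coh}(A,B)$.

**Bijectivity.** Fix a universal $U$. Let $\mathcal U(A_0)$ be the simplicial group whose $n$-simplices are the unitary $A_0$-maps on $C(\Delta^n,U)$. From (2) we obtain a natural map
$$\mathcal U(A_0)\to\mathrm{Map}(k\mathbf a,kB).\tag{3}$$

Let $Y$ be a finite simplicial complex. The restrictions $C(\Delta^n,B)\to C(\partial\Delta^n,B)$ are fibrations, so induction on cells gives $kC(Y,B)\simeq(kB)^Y$. By Proposition 8, homotopy classes of maps from $Y$ to the target of (3) form the group $R_\infty(\mathbf a,C(Y,B))$. By Lemma 6 and naturality of $\rho$, the map that (3) induces on these classes is $u\mapsto[u]$. It is bijective by Proposition 9.

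Both sides of (3) are group-like H-spaces. So free homotopy classes of spheres compute their homotopy groups, and (3) is a weak equivalence. Hence
$$\operatorname*{holim}_{A_0}\mathcal U(A_0)\simeq\mathrm{Map}(kA,kB).$$

Simplicial groups are Kan complexes, so the Bousfield–Kan formula [BK, Ch. XI] computes this homotopy limit. A vertex in that formula is a compatible choice, for each chain $A_0\subset\dots\subset A_n$, of an $n$-simplex of $\mathcal U(A_0)$. This is exactly a balanced coherent cycle on $U$. An edge is a homotopy of such cycles.

Thus $\Theta$ is surjective. By (N), any two coherent cycles are homotopic to balanced cycles on a common universal module. Thus $\Theta$ is injective.

**Additivity.** Two cycles $x,y$ over $(A,B)$ form one cycle over $(A,B\oplus B)$. By naturality, its image under $\Theta$ is $(\Theta x,\Theta y)$. Its pushforward along the diagonal inclusion into $M_2(B)$ equals the pushforward of $x\oplus y$ along a corner inclusion. The two corner inclusions are homotopic, and $k$ inverts them. So $\Theta(x\oplus y)=\Theta x+\Theta y$.

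**Homomorphisms.** The cycle $(A,0)$ is homotopic to $v=1:A\to M$, where $M=A$ has zero left action. Here $\mathbf d=\mathbf j\oplus A$ and $\sigma_v(a)=(a,a)$. So $\rho\sigma_v$ is one corner inclusion $kA\to k\mathbf l$ followed by the inverse of the other. These inclusions are homotopic, so $\Theta(A,0)=1$. Naturality gives the claim for every $f$. ∎

## 6. Proof of Theorem A

**(1)** By Theorem 10, we may identify $\mathrm{KK}^{\rm coh}$ with the full subcategory of $\mathrm{ho}\,\mathrm{Ind}(\mathcal K)$ on the objects $kA$. This subcategory is additive.

Let $x=[E,F]\in KK^{\rm coh}(A,B)$ and $y=[E',F']\in KK^{\rm coh}(B,C)$, and let $A_0\in\mathrm{Sep}A$. Choose a core of $(E,F_{A_0})$ over some $B_0$. Then choose a core of $(E',F'_{B_0})$. By Lemma 6 and Proposition 8, the restriction of $y\circ x$ to $(A_0\subset A)$ is the classical Kasparov product of these two cores.

**(2)** This is Lemma 5.

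**(3)** By Lemma 1, $W$ is stable under tensoring with objects. Hence $\gamma$ and $\mathrm{Ind}(\gamma)$ are symmetric monoidal [Lu, 4.1.7.4 and 4.8.1.13]. The functor $A\mapsto(A_0\subset A)_{A_0}$ into the ordinary category $\mathrm{Ind}(\mathcal P)$ is symmetric monoidal, because the algebras $\overline{A_0\odot B_0}$ are cofinal in $\mathrm{Sep}(A\otimes B)$. The composite is $k$. Tensoring with the Bott equivalence gives periodicity.

**(4)** Apply $\mathrm{Map}(kD,-)$ and $\mathrm{Map}(-,kD)$ to the fibre sequence of Lemma 5(a). Then use $\Omega k\simeq kS$ and $\Omega^2\simeq\mathrm{id}$.

**(5)** Let $\mathbf a_i=(A_{i,0}\subset A_i)\in\mathcal P$, with only countably many $A_{i,0}$ nonzero. We claim that
$$R\Big(\bigoplus_i\mathbf a_i,\mathbf b\Big)\cong\prod_iR(\mathbf a_i,\mathbf b).$$
Direct sums of cycles with contractive operators prove surjectivity.

For injectivity, the left unit law lets us assume that the left action is non-degenerate. Then $E=\bigoplus_iE_i$ with $E_i=\overline{A_{i,0}E}$. Replacing $F$ by its diagonal part changes each $Fa$ by a compact operator. So the cycle is homotopic to the direct sum of its components. If every component is null-homotopic, choose single null-homotopies with contractive operators, using Lemma 2, and take their direct sum. This proves the claim.

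Countable subsets of $\mathrm{Sep}B$ have upper bounds, so the colimit over $B_0$ commutes with these countable products. Applying this to every $S^nB$ gives
$$\mathrm{Map}\Big(k\bigoplus_i\mathbf a_i,kB\Big)\simeq\prod_i\mathrm{Map}(k\mathbf a_i,kB).$$
Now take the limit over all such families $(A_{i,0})$. Their sums are cofinal in $\mathrm{Sep}\bigoplus_iA_i$, and their $i$-th components are cofinal in $\mathrm{Sep}A_i$.

**(6)** The functor $(A_0\subset A)\mapsto A_0$ sends $W$ to KK-equivalences and fibrations to semisplit surjections. It therefore induces an exact functor $\mathrm{Ind}(\mathcal K)\to\mathrm{KK}$. This sends $kA$ to $\operatorname{colim}\mathrm{kk}(A_0)=\mathrm{kk}(A)$.

For bijectivity, it suffices to show that $R(\mathbf a,S^n\mathbf b)\to KK(A_0,S^nB_0)$ is bijective for all $n$ and for cofinally many $A_0$ and $B_0$.

Suppose there is a conditional expectation $\varepsilon:A\to A_0$. Then every $(A_0,B_0)$-bimodule $E$ has the envelope $(\widetilde A\otimes_\varepsilon E)\otimes_{B_0}B$, and there is nothing to prove.

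In a nuclear algebra, the separable nuclear subalgebras are cofinal. So suppose that $A_0$ or $B_0$ is nuclear. Fix a faithful unital representation of $\widetilde A_0$ of infinite multiplicity on a separable Hilbert space $H$. Kasparov's absorption theorem [Ka] says that every separable $(A_0,B_0)$-bimodule admits an isometric $A_0$-map into $H\otimes B_0$.

The module $H\otimes B_0$ has an envelope, since the representation of $A_0$ extends to $A$ on a larger Hilbert space. Transport of balanced cycles now proves surjectivity. Transport of balanced homotopies, over $C([0,1],B_0)$, proves injectivity. The same argument applies to $S^nB_0$. ∎

## 7. Proofs of Theorems B and C

### A rigid algebra

The group $\Lambda=SL_3(\mathbb Z)$ has property (T) and is residually finite. Choose pairwise inequivalent irreducible unitary representations $\pi_n$ of $\Lambda$ on $\mathbb C^{m_n}$, $n\ge1$. Let $P\subset\prod_nM_{m_n}$ be the C\*-algebra they generate.

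By property (T), $P$ contains the unit $e_n$ of each factor [BO, §17.2]. Fix a rank-one projection $q_n\le e_n$.

Let $E$ be a graded $(P,P)$-bimodule with a Kasparov operator $F$. Let $\mathrm{ind}_n(F)$ be the Fredholm index of the compression of $F\otimes1$ to $q_nE\otimes_{\pi_n}\mathbb C^{m_n}$. If $F$ represents $1\in KK(P,P)$, all these indices equal $1$.

The use of property (T) to constrain Kasparov modules goes back to [Sk2].

**Lemma 11.** *If $\|e_n\xi e_n\|\to0$ for every $\xi\in E$, then $\mathrm{ind}_n(F)=0$ for all large $n$.*

*Proof.* After compressing, we may assume that the left action is unital and $F$ is self-adjoint. Let $T:E^+\to E^-$ be the corner of $F$. Put $H_n^\pm=E^\pm\otimes_{\pi_n}\mathbb C^{m_n}$, and use a subscript $n$ for induced operators.

For every compact operator $\kappa$, we have $\|(\kappa e_n)_n\|\to0$. Indeed, for $\kappa=\theta_{\eta,\xi}$ this norm is at most $\|\eta\|\,\|e_n\xi e_n\|$.

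The group $\Lambda$ acts by conjugation on the Hilbert–Schmidt operators $\mathbb C^{m_n}\to H_n^\pm$. Let $\Pi_n^\pm$ be the projection onto the invariant vectors. These are the intertwiners, and each intertwiner $w$ satisfies $e_nw=w$.

Apply the preceding estimate to $\kappa=[g,T]$, for $g$ in a finite Kazhdan set. It shows that $T_nw$ is almost invariant, uniformly over invariant unit vectors $w$. Property (T) then gives
$$\|(1-\Pi_n^-)T_n\Pi_n^+\|\to0.$$
Taking $\kappa=T^*T-1$ gives $\|(T_n^*T_n-1)\Pi_n^+\|\to0$. The same estimates hold for $T^*$. Hence $T_n'=\Pi_n^-T_n\Pi_n^+$ is invertible between the ranges of the projections for large $n$.

Write $e_nH_n^\pm=\mathbb C^{m_n}\otimes L^\pm$. The range of $\Pi_n^\pm$ identifies with $L^\pm$, and $T_n'$ is the normalized partial trace of $e_nT_ne_n$. The operator $e_nT_ne_n$ commutes with $M_{m_n}$ modulo compacts, so it equals $1\otimes T_n'$ modulo compacts. Therefore $\mathrm{ind}_n(F)=\operatorname{ind}T_n'=0$. ∎

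### Proof of Theorem B(1)

We use a variant of the frameless modules of [Li, AH]. For $\eta\in\{0,1\}^{\mathbb N}$, put
$$x_\eta=(\delta_{\eta|n}\otimes1)_n\in\prod_n\ell^2(\{0,1\}^n)\otimes M_{m_n}.$$
Then $\langle x_\eta,x_\eta\rangle=1$. For $\eta\ne\zeta$ we have $\langle x_\eta,x_\zeta\rangle=e_1+\dots+e_l$, where $l$ is the length of their common initial segment. So these vectors generate a Hilbert $P$-module $\mathcal X$.

Let $B=K(\mathcal X)$. Fix a sequence $o$, and identify $P$ with the full corner of $B$ cut out by $\theta_{x_o,x_o}$. Put $w_\eta=\theta_{x_\eta,x_o}$. Then $w_\eta^*w_\zeta=\langle x_\eta,x_\zeta\rangle$, and $w_\eta e_n$ depends only on $\eta|n$.

*Claim. Let $E$ be a $(B,P)$-bimodule which, as a Hilbert $P$-module, is an orthogonal sum of separable modules. Then $\|e_n\xi\|\to0$ for every $\xi\in E$.*

There are only countably many vectors $w_\eta e_n\xi$. They lie in a separable summand; let $Q$ be its projection. Given $\epsilon>0$, separability gives $\eta\ne\zeta$ with $\|Q(w_\eta-w_\zeta)\xi\|<\epsilon$. For all large $n$,
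$$\langle\xi,e_n\xi\rangle=\langle w_\eta e_n\xi,(w_\eta-w_\zeta)\xi\rangle=\langle w_\eta e_n\xi,Q(w_\eta-w_\zeta)\xi\rangle.$$
So $\|e_n\xi\|^2\le\epsilon\|\xi\|$. This proves the claim.

A freely complementable module is an orthogonal sum of countably generated modules [Ch, Corollary 4.3]. In $\mathrm{KK}^{\rm fc}$, products with \*-homomorphisms are pullback and pushforward [Ch, Proposition 6.12].

A left inverse of $P\to B$ would therefore give, after multiplying its module on the right by $1_P$, a bimodule as in the claim. This bimodule would carry an operator that is Kasparov for $P$ and has every $\mathrm{ind}_n$ equal to $1$. That contradicts Lemma 11.

Now suppose that $(E,(F_i))$, over $(\widetilde B,B)$, is a left inverse of $B\to\widetilde B$. Choose $F=F_i$ Kasparov for $C^*(1,P)$, and compress it to $E'=1\cdot E$. Choi's definition requires $E'\subset EB$, and $E'$ is complemented in $E$. So $E'$ is an orthogonal sum of countably generated Hilbert $B$-modules.

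Each element of $B$ has separable range in $\mathcal X$. Hence $E'\otimes_B\mathcal X$ is an orthogonal sum of separable $P$-modules. The operator $F\otimes1$ on it is Kasparov for $P$, since $B$ acts compactly on $\mathcal X$.

Its index $\mathrm{ind}_n$ is obtained from $1\in KK^{\rm fc}(B,B)$ by pulling back along $q_n:\mathbb C\to B$ and pushing forward to the matrix algebra $K(\mathcal X\otimes_{\pi_n}\mathbb C^{m_n})$. There $q_n$ has rank one, so the index is $1$. This again contradicts the claim and Lemma 11. ∎

### Proof of Theorem B(2)

Let $G=\mathbb Z^{\mathbb N}$, with the discrete topology. Its countable subgroups are free, and $\mathrm{Hom}(G,\mathbb Z)$ is countable [Sp]. Since $\mathrm{Hom}(G,\mathbb Z/2)$ is uncountable, there is a character $x:G\to\{\pm1\}$ that does not lift to $\mathbb Z$.

Let $X$ be the dual group of $G$, which is compact and connected, and let $0$ be its neutral element. We compare the maps $\mathrm{ev}_0,\mathrm{ev}_x:C(X)\to\mathbb C$.

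*They agree in $\mathrm{KK}^{\rm fc}$.* Let $H=\ell^2(X)\otimes\ell^2(\mathbb N^2)$. For $y\in\{0,x\}$, let $T^y$ be the backward shift on $\delta_y\otimes\ell^2(\mathbb N\times\{1\})$ and the identity on the complement. The cycle $T^y:H\to H$ is the sum of $\mathrm{ev}_y$ and a degenerate cycle.

The algebras $C(X_0)$, with $X_0$ dual to a countable subgroup of $G$, are cofinal in $\mathrm{Sep}\,C(X)$. Each $X_0$ is a product of circles, so it is path connected. Thus $T^0$ and $T^x$ have the same class in $KK(C(X_0),\mathbb C)$.

Choose a countable set $Z\subset X$ that contains $0$ and $x$ and has dense image in $X_0$. The representation of $C(X_0)$ on $\ell^2(Z)\otimes\ell^2(\mathbb N^2)$ is unital, faithful and of infinite multiplicity. By Paschke duality [HR, Theorem 8.4.3], $KK(C(X_0),\mathbb C)$ is the $K_1$-group of its commutant in the Calkin algebra.

So $T^0$ and $T^x$ are joined by a path of unitaries in that commutant. The identity summands needed for stabilization are already present in the factor $\ell^2(\mathbb N^2)$. Lift this path to a path of contractions with the given endpoints, and extend it by the identity to $H$.

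Indexed by $X_0$, these paths form an operator homotopy in the sense of [Ch, Definition 5.9]. By [Ch, Proposition 5.10], $[\mathrm{ev}_0]=[\mathrm{ev}_x]$ in $\mathrm{KK}^{\rm fc}$.

*They differ under $\mathrm{kk}$.* Let $X'$ be $X$ with an arc attached from $0$ to $x$. Then
$$C(X')=C(X)\times_{\mathbb C^2}C[0,1].$$
Both versions of $\mathrm{kk}$ are semiexact, so they preserve this pullback. If $\mathrm{kk}(\mathrm{ev}_0)\simeq\mathrm{kk}(\mathrm{ev}_x)$, then $\mathrm{kk}\,C(X')\to\mathrm{kk}\,C(X)$ has a section.

Apply $K_1$ and take determinants. We obtain a homomorphism $G\to[X',\mathbb T]$, $\chi\mapsto[f_\chi]$, with $f_\chi|_X$ homotopic to $\chi$. After multiplying by an exponential, we may assume $f_\chi|_X=\chi$. Let $2\pi r(\chi)$ be the change in the argument of $f_\chi$ along the arc.

Two such representatives differ by a factor $e^{2\pi \mathrm ig}$, where $g$ is continuous and real, and integer-valued on $X$. Since $X$ is connected, $g(0)=g(x)$. So $r$ is well defined and additive. Moreover $e^{2\pi \mathrm ir(\chi)}=x(\chi)$. Thus $2r:G\to\mathbb Z$ lifts $x$, a contradiction. ∎

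By Theorem A(6), coherent cycles do distinguish $\mathrm{ev}_0$ from $\mathrm{ev}_x$.

### Proof of Theorem C

Let $Y_n=\{y\in[0,1]^{2n}:\sum_iy_i=n\}$, with coordinate functions $y_1,\dots,y_{2n}$, and put $y_0=0$. For $\iota\in\prod_n\{0,\dots,2n\}$, put $b_\iota=(y_{\iota(n)})_n$. Let
$$A=C^*(P,\ b_\iota:\text{all }\iota)\subset\prod_nC(Y_n,M_{m_n}).$$

The subalgebras $A'=C^*(P,b_{\iota_1},b_{\iota_2},\dots)$ are cofinal in $\mathrm{Sep}A$. Given one, choose $z_n\in Y_n$ at which $y_{\iota_1(n)},\dots,y_{\iota_n(n)}$ all vanish. Define
$$h_t(f)_n(y)=f_n(ty+(1-t)z_n).$$
These \*-homomorphisms fix $P$. They send $b_{\iota_j}$ to $tb_{\iota_j}+(1-t)c_j$, where $c_j$ is a finite linear combination of the $e_n$. So they form a deformation retraction of $A'$ onto $P$. Taking the colimit shows that $P\to A$ is a $\mathrm{kk}$-equivalence.

Suppose an $(A,P)$-bimodule carries an operator representing $1\in KK(P,P)$. By Lemma 11, there are a vector $\xi$, a number $c>0$, an infinite set $N\subset\mathbb N$, and states $\omega_n$ of $M_{m_n}$ with the following property. The positive functionals
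$$\mu_n(a)=\omega_n\big(\pi_n\langle\xi,a\xi\rangle\big)$$
on $A$ satisfy $\mu_n(e_n)\ge c$ for $n\in N$.

Since $P$ is separable, we may shrink $N$ so that $\omega_n\pi_n$ converges weak\*. Then $\mu_n$ converges weak\* on $A$ to some $\mu$.

The average of the $2n$ coordinate functions on $Y_n$ is $1/2$. So we can choose $a_n=e_ny_{\iota(n)}$ with $\mu_n(a_n)\ge c/2$. For each $S\subset N$, the element $a_S=(1_S(n)a_n)_n$ is one of the generators $b_{\iota'}$ of $A$.

The set functions $\nu_n(S)=(\mu_n-\mu)(a_S)$ are bounded and finitely additive, and they tend to zero for every $S$. For such a sequence, Phillips's lemma [Ph] gives $\sum_j|\nu_n(\{j\})|\to0$. But $\sum_n\mu(a_n)\le\|\mu\|$, so $\liminf_n\nu_n(\{n\})\ge c/2$. This is a contradiction. ∎
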